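\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{The Dirichlet spectrum of every planar norm contains a Hall ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for an arbitrary norm $F$ on $\R^2$ the one-dimensional Dirichlet spectrum $\D_F$ contains an interval $[c_F,1]$ with $c_F<1$. The Hausdorff dimension of the set of numbers with Dirichlet constant exactly $c$ tends to $1$ as $c\to1$. For every norm with the symmetries of the square we also find the other end of the spectrum:
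$$
\min\D_F=\Delta_F\inf_{a\ge1}\frac{F(1,\theta_a)^2}{1+\theta_a^2},\qquad \theta_a=[0;a,a,a,\ldots].
$$
For an open dense set of such norms this minimum is isolated, so that $\D_F$ is not an interval.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a norm on $\R^2$ and let $B_F$ be its closed unit ball. The \emph{critical determinant} $\Delta_F$ is the least determinant of a lattice with no non-zero point in the interior of $B_F$. Write $\lambda_1(\Lambda)$ for the $F$-length of a shortest non-zero vector of a lattice $\Lambda$, and put
$$
g_t=\begin{pmatrix}e^{-t}&0\\0&e^t\end{pmatrix},\qquad
\Lambda_\alpha=\{(q,p-q\alpha):p,q\in\Z\}.
$$
The Dirichlet constant of $\alpha$ and its normalized version are
$$
d_F(\alpha)=\limsup_{t\to\infty}\lambda_1(g_t\Lambda_\alpha),\qquad
\delta_F(\alpha)=\Delta_F\,d_F(\alpha)^2\le1 ,
$$
and the \emph{Dirichlet spectrum} of $F$ is
$$
\D_F=\{\delta_F(\alpha):\alpha\in\R\setminus\Q\}.
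$$
These constants were studied by Andersen and Duke \cite{AD} for \emph{strongly symmetric} norms, that is, norms with $F(x,y)=F(|x|,|y|)$ and $F(1,0)=F(0,1)=1$. Kleinbock and Rao \cite{KR} treated all norms. They showed that $\delta_F(\alpha)=1$ for almost all $\alpha$, and that the set $\{\delta_F<1\}$ is winning. For the $L_p$ norms this set is described in \cite{MS}.

Much less is known about the values that $\delta_F$ takes. For the sup-norm, $\D_F$ is the classical Dirichlet spectrum. It has isolated points and gaps, and Divi\v s and Nov\'ak \cite{DN} proved that it contains an interval ending at $1$. Such an interval is called a \emph{Hall ray}, after \cite{Hall}; see \cite{Iv,La} for estimates of its length. Zhang \cite{Zh} obtained Hall intervals for several further lattice spectra given by Perron-type formulas. For the $L_1$ norm, Shulga \cite{Sh} recently proved that $\D_F=[1/2,1]$, which settled a problem of Moshchevitin \cite{Mo}. All these results rest on an explicit continued fraction formula for the constant in question.

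For $m\times n$ matrices with $m+n\ge3$, Agin and Weiss \cite{AW} proved that the Dirichlet spectrum of every norm is an interval. Their argument uses connected sets of singular matrices, and these do not exist when $m=n=1$. Our main result treats this remaining case, with no assumption of symmetry or smoothness.

\begin{theorem}\label{thm:main}
For every norm $F$ on $\R^2$ there is $c_F<1$ such that
$$
[c_F,1]\subset\D_F .
$$
\end{theorem}

Together with \cite{AW}, this shows that the Dirichlet spectrum ends with an interval in every dimension and for every norm. We do not compute $c_F$. It cannot be chosen independently of $F$, see Remark \ref{rem:nonuniform}.

Our construction also produces large level sets. Let
$$
\Theta_c=\{\alpha\in(0,1)\setminus\Q:\delta_F(\alpha)=c\}.
$$

\begin{theorem}\label{thm:dim}
For every norm $F$ on $\R^2$,
$$
\lim_{c\uparrow1}\dim_H\Theta_c=1 .
$$
The same holds for the set of badly approximable numbers in $\Theta_c$.
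\end{theorem}

For the $L_1$ norm, the lower bounds for $\dim_H\Theta_c$ obtained in \cite{Sh} stay bounded away from $1$ as $c\uparrow1$.

We next turn to the lower end of the spectrum. Its value was found by Szekeres \cite{Sz} for the sup-norm, and by Andersen and Duke \cite{AD} for the $L_p$ norms and the two regular octagons. Call a strongly symmetric norm \emph{fully symmetric} if also $F(x,y)=F(y,x)$. All the norms just listed are of this kind. Put
$$
\theta_a=[0;a,a,a,\ldots],\qquad
\gamma_a=\frac{F(1,\theta_a)^2}{1+\theta_a^2},\qquad
\gamma_*=\inf_{a\in\N}\gamma_a .
$$
Since $\gamma_a\to1$, we have $\gamma_*\le1$.

\begin{theorem}\label{thm:min}
If $F$ is fully symmetric, then
$$
\min\D_F=\Delta_F\gamma_* .
$$
If $\gamma_*=1$, the minimum is attained by every number whose partial quotients tend to infinity. If $\gamma_*<1$, the minimum is an isolated point of $\D_F$. It is then attained precisely by the numbers whose partial quotients are eventually equal to one integer $a$ with $\gamma_a=\gamma_*$.
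\end{theorem}

Andersen and Duke asked which strongly symmetric norm has the largest value of $\min\D_F$. Among their examples the best one was the Euclidean norm, with the value $\sqrt3/2$. We do not find the extremal norm, but we show that it is not the Euclidean one.

\begin{corollary}\label{cor:generic}
{\rm(a)} For an open dense set of fully symmetric norms, $\D_F$ is not an interval.

{\rm(b)} There is a fully symmetric norm with $\min\D_F>\sqrt3/2$.
\end{corollary}

Thus the absence of gaps found in \cite{Sh} is destroyed by arbitrarily small perturbations of the norm, while the interval at the top is always present.

The proof of Theorem \ref{thm:main} uses the classical theory of critical lattices in place of an explicit formula. Kleinbock and Rao \cite{KR} used the transversality of the critical locus to construct orbits that stay away from it. We need orbits that \emph{touch} a prescribed level near this locus and never cross it, in the future or in the past. The nested intervals that we use for this go back to Schmidt \cite{Sc}. The final insertion of blocks into a continued fraction is of the same kind as in \cite{Sh}.

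\section{Preliminaries}\label{sec:prelim}

In Subsection \ref{sub:lat} we fix notation for lattices. In Subsection \ref{sub:cf} we express $\delta_F$ through partial quotients.

\subsection{Lattices}\label{sub:lat}
For a unimodular lattice $\Lambda$ put
$$
f(\Lambda)=\Delta_F\lambda_1(\Lambda)^2\le1,
$$
so that $\delta_F(\alpha)=\limsup_{t\to\infty}f(g_t\Lambda_\alpha)$. The function $f$ is continuous, and the sets $\{f\ge c\}$ with $c>0$ are compact. We call $\Lambda$ \emph{critical} if $f(\Lambda)=1$. Scaling $F$ does not change $f$, and in Sections \ref{sec:critical}--\ref{sec:dim} we assume that $\Delta_F=1$.

For a $2\times2$ matrix $g$, let $g^+$ be its lower left entry, $g^-$ its upper right entry, and $\|g\|$ the largest absolute value of its entries. Then
\begin{equation}\label{eq:conj}
(g_{t'}\,g\,g_{-t})^\pm=e^{\pm(t+t')}g^\pm .
\end{equation}
We write $n_r=\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$. Since $g_\tau+g_{-\tau}=2\cosh\tau\cdot\Id$, the triangle inequality shows that
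\begin{equation}\label{eq:convex}
t\mapsto F(g_tv)\ \text{ is strictly convex for every }v\ne0 .
\end{equation}

\subsection{Continued fractions}\label{sub:cf}
For $\mathbf a=(a_n)\in\N^\Z$ put
$$
u_n=[0;a_n,a_{n-1},\ldots],\qquad w_n=[0;a_{n+1},a_{n+2},\ldots],\qquad \mu_n=a_n+u_{n-1}+w_n .
$$
Thus $\mu_n=(1+u_nw_n)/u_n$ and $\mu_{n+1}=(1+u_nw_n)/w_n$. Let $\Sigma_n(\mathbf a)$ be the unimodular lattice with basis
\begin{equation}\label{eq:basis}
\frac{(u_n,\ (-1)^n)}{\sqrt{1+u_nw_n}},\qquad
\frac{(1,\ (-1)^{n+1}w_n)}{\sqrt{1+u_nw_n}} .
\end{equation}
We recall the standard description of the chain of relative minima. Every unimodular lattice $\Lambda$ without non-zero points on the axes determines a sequence $\mathbf a$, increasing times $t_n\to\pm\infty$ $(n\to\pm\infty)$, and primitive vectors $z_n\in\Lambda$, such that $g_{t_n}z_n,\ g_{t_n}z_{n+1}$ is the basis \eqref{eq:basis}. Every $\mathbf a$ arises in this way. The product of the coordinates of $z_n$ is $\pm1/\mu_n$. For an irrational $\alpha=[0;a_1,a_2,\ldots]$ with convergents $p_n/q_n$, the same holds for $\Lambda_\alpha$ and $n\ge1$, with $z_n=(q_{n-1},p_{n-1}-q_{n-1}\alpha)$ and $u_n=[0;a_n,\ldots,a_1]$.

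For $t_{n-1}\le t\le t_n$, the coordinates of $g_tz_n$ are at most $e^{t_{n-1}-t}$ and $e^{t-t_n}$ in absolute value. Hence there is $T_*=T_*(F)$ such that $f(g_t\Lambda)<1/2$ unless $|t-t_n|\le T_*$ for some $n$. Define
$$
h_n(\mathbf a)=\max_{|t|\le T_*}f(g_t\Sigma_n(\mathbf a)),
$$
and define $h_n(\alpha)$ in the same way. Then
\begin{equation}\label{eq:perron}
\limsup_{n\to\infty}h_n(\alpha)\le\delta_F(\alpha)\le\max\Big\{\frac12,\ \limsup_{n\to\infty}h_n(\alpha)\Big\}.
\end{equation}
For each parity of $n$, the value $h_n$ is a continuous function of $(u_n,w_n)\in[0,1]^2$. So for every $\eta>0$ there is $m$ such that
\begin{equation}\label{eq:window}
|h_n(\mathbf a)-h_{n'}(\mathbf b)|\le\eta
\quad\text{if } n\equiv n'\ (\mathrm{mod}\ 2)\text{ and }a_{n+i}=b_{n'+i}\text{ for all }|i|\le m .
\end{equation}

\section{General overview of the proof of Theorem \ref{thm:main}}

Let $c=1-\eps$ with $\eps$ small. We describe the case in which $B_F$ is not a parallelogram.

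\begin{enumerate}
\item Show that the set $\{f\ge c\}$ is a tube of width $O(\eps)$ and length at least a constant times $\sqrt\eps$. Its direction is oblique to both horocycle directions.
\item Move along the tube, and push each point outwards until its orbit just touches the level $c$ during a fixed time interval $[-T_0,T_0]$. This gives a family of lattices depending on one parameter $s$.
\item Other passages of the orbit through the tube may interfere, so the family need not be continuous. Show that it lies on finitely many oblique graphs.
\item Remove the parameters whose orbit returns to the tube outside $[-T_0,T_0]$. Some parameter survives, and its orbit eventually stays at a distance from the critical lattices that does not depend on $\eps$.
\item Show that the tails of any two orbits with this last property can be joined by one partial quotient.
\item Insert longer and longer pieces of the touching orbit into the continued fraction of a Dirichlet improvable number.
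\end{enumerate}

Steps 2--4 form the main part of the proof.

\section{Lattices close to a critical lattice}\label{sec:critical}

Call a critical lattice \emph{regular} if it has the following properties.
\begin{itemize}
\item It has exactly three pairs $\pm v_1,\pm v_2,\pm v_3$ of shortest vectors, and $F$ is differentiable at each $v_i$, with differential $\ell_i$.
\item The functionals $\phi_i(X)=\ell_i(Xv_i)$ on $\mathfrak{sl}_2(\R)$ are pairwise independent, and all three vanish on a matrix $Y$ with $Y^+Y^-\ne0$.
\end{itemize}
If $B_F$ is a parallelogram, we denote by $\pm e_1,\pm e_2$ the midpoints of its sides. By a theorem of Minkowski, the critical lattices are then the unimodular lattices that have $e_1$ or $e_2$ as a primitive vector.

\begin{lemma}\label{lem:regular}
{\rm(a)} If $B_F$ is not a parallelogram, then every critical lattice is regular.

{\rm(b)} Suppose that $B_F$ is a parallelogram and that $e_1$ is not on a coordinate axis. Then $\Z e_1+\Z(\vartheta e_1+e_2)$ is regular for $0<\vartheta<1$, and we may take $Ye_1=0$, $Ye_2=e_1$.
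\end{lemma}

\begin{proof}
(a) By \cite[Chapter V, Theorem XI]{Ca}, a critical lattice has exactly three pairs of shortest vectors, they can be chosen with $v_1+v_2+v_3=0$, and any two of them form a basis. Let $\ell_i$ be any linear functional with $|\ell_i|\le F$ and $\ell_i(v_i)=1$. The three corresponding $\phi_i$ are linearly dependent. Otherwise some $X$ would make them all positive, and applying $\exp(sX)$ with small $s>0$ would give a lattice with $f>1$.

Suppose that $\ell_i(v_j)=0$ for some $i\ne j$. Then the parallelogram $\{|\ell_i|,|\ell_j|\le1\}$ has area $4$ and contains $B_F$, so one of its vertices is not in $B_F$. Choose linear coordinates in which the parallelogram is $[-1,1]^2$ and this vertex is $(1,1)$. For small $s>0$, the lattice spanned by $(1,-s)$ and $(-s,1)$ has determinant $1-s^2$. Its only non-zero points in the open square are $\pm(1-s,1-s)$, which are not in $B_F$. This contradicts $\Delta_F=1$.

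As $\ell_i(v_j)+\ell_i(v_k)=-1$ for distinct $i,j,k$, it follows that $-1<\ell_i(v_j)<0$. Put $\sigma=-\ell_1(v_2)$ and $\tau=-\ell_2(v_1)$. If $X=\left(\begin{smallmatrix}x_1&x_2\\x_3&-x_1\end{smallmatrix}\right)$ in the basis $v_1,v_2$, then $\phi_1=x_1-\sigma x_3$ and $\phi_2=-x_1-\tau x_2$. These are independent, and their common kernel is spanned by
$$
Y=\begin{pmatrix}\sigma\tau&-\sigma\\ \tau&-\sigma\tau\end{pmatrix},\qquad \det Y=\sigma\tau(1-\sigma\tau)>0 .
$$
So $Y$ has no real eigenvector. In particular, $Y$ is not triangular in the standard basis, that is, $Y^+Y^-\ne0$. Linear dependence gives $\ell_3(Yv_3)=0$, and this determines $\ell_3$. The supporting functional at $v_3$ is therefore unique, so $F$ is differentiable there. The same argument applies after permuting the indices.

(b) The shortest vectors are $e_1$, $\vartheta e_1+e_2$ and $(\vartheta-1)e_1+e_2$, up to sign. In the basis $e_1,e_2$ the three functionals are $x_1$, $\vartheta x_3-x_1$ and $(\vartheta-1)x_3-x_1$. They are pairwise independent and vanish on $Y$. The only eigenline of $Y$ is $\R e_1$, so $Y^+Y^-\neq0$.
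\end{proof}

\begin{lemma}\label{lem:local}
Let $\Lambda$ be a regular critical lattice. There are $C>0$ and a neighbourhood $V$ of $\Id$ in $\mathrm{SL}_2(\R)$ such that the following holds for $M,M'\in V$ and $g=M'M^{-1}$.
\begin{enumerate}
\item[\rm(i)] If $\eps\ge0$ and $f(M\Lambda),f(M'\Lambda)\ge1-\eps$, then $|g^\pm|\le C(|g^\mp|+\eps)$.
\item[\rm(ii)] If $F(Mv_i)=F(M'v_i)$ for two indices $i$, then $|g^\pm|\le C|g^\mp|$.
\item[\rm(iii)] For small $s$ we have $f(\exp(sY)\Lambda)\ge1-Cs^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M$ near $\Id$, all non-zero vectors of $M\Lambda$ other than $\pm Mv_i$ have norm greater than $1$. Part (iii) now follows from $F(\exp(sY)v_i)\ge\ell_i(\exp(sY)v_i)=1+O(s^2)$.

Let $X$ be the traceless part of $g-\Id$. Then $X^\pm=g^\pm$ and $g-\Id=X+O(\|X\|^2)$. The subgradients of a convex function converge to its differential at any point of differentiability. Hence, as $M,M'\to\Id$,
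\begin{equation}\label{eq:strict}
F(M'v_i)-F(Mv_i)=\phi_i(X)+o(\|X\|).
\end{equation}
If the left side is $O(\eps)$ for two indices, then $\operatorname{dist}(X,\R Y)=O(\eps)+o(\|X\|)$. Since $Y^+Y^-\ne0$, for either sign we have $\|X\|=O(|X^\pm|+\operatorname{dist}(X,\R Y))$. For small $V$ this gives $\|X\|=O(|g^\pm|+\eps)$. Taking $\eps=0$ proves (ii).

For (i) it remains to show that $f(M\Lambda)\ge1-\eps$ implies $F(Mv_i)=1+O(\eps)$. We may assume that $\eps$ is small and positive. Clearly $F(Mv_i)\ge1-\eps$. Choose $X_0$ with $\phi_2(X_0)=\phi_3(X_0)=2$, and put $M''=\exp(\eps X_0)M$. By \eqref{eq:strict}, $F(M''v_2)>1$ and $F(M''v_3)>1$. Since $f\le1$, we get $F(M''v_1)\le1$, and so $F(Mv_1)\le1+O(\eps)$. The other two indices are treated in the same way.
\end{proof}

We now put this in a global form. Given constants $C_*\geq1$ and $0<\rho<1$, call a set $S$ of lattices \emph{forward $\omega$-thin} if
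$$
\Lambda\in S,\quad g\Lambda\in S,\quad\|g-\Id\|\le\rho
\qquad\Longrightarrow\qquad |g^+|\le C_*(|g^-|+\omega).
$$
\emph{Backward $\omega$-thin} sets are defined by exchanging $g^+$ and $g^-$. Let $Z(\xi,\omega)$ be the set of unimodular lattices having a primitive vector within distance $\omega$ of $\xi\in\R^2$.

\begin{lemma}\label{lem:thin}
There are constants $C_*,\rho,\eps_0$, a non-decreasing function $\omega(\eps)\ge\eps$ on $[0,\eps_0]$ with $\omega(\eps)\to\omega(0)=0$ as $\eps\to0$, and sets $R_1(\eps),R_2(\eps)$ growing with $\eps$, with the following properties. We abbreviate $\omega=\omega(\eps)$.
\begin{enumerate}
\item[\rm(i)] Each $R_i(\eps)$ is forward and backward $\omega$-thin. The set $Z((1,0),\omega)$ is forward $\omega$-thin, and $Z((0,1),\omega)$ is backward $\omega$-thin.
\item[\rm(ii)] A lattice with $f\ge1-\eps$ lies in $R_1(\eps)\cup R_2(\eps)$, or has a primitive vector $(x,y)$ with $F(x,y)\le2$ and $|xy|\le\omega$.
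\item[\rm(iii)] If $B_F$ is not a parallelogram, then $\omega(\eps)=\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi=(x,y)$ with $x\ne0$. Suppose that $v\in\Lambda$ and $v'\in g\Lambda$ are primitive and within $\omega$ of $\xi$. If $\omega$ and $\rho$ are small, then $|\det(gv,v')|<1$, so $gv=v'$ and $g\xi=\xi+O(\omega)$. The first coordinate gives $g_{11}=1+O(|g^-|+\omega)$. From $\det g=1$ we get the same for $g_{22}$, and then the second coordinate gives $g^+=O(|g^-|+\omega)$. Thus $Z(\xi,\omega)$ is forward $\omega$-thin. Likewise it is backward $\omega$-thin if $y\ne0$.

If $B_F$ is not a parallelogram, take $R_1(\eps)=\{f\ge1-\eps\}$ and $R_2(\eps)=\emptyset$. Thinness follows from Lemmas \ref{lem:regular} and \ref{lem:local}(i) and the compactness of the set of critical lattices.

If $B_F$ is a parallelogram, compactness gives a non-decreasing $\omega_1(\eps)\to\omega_1(0)=0$ with $\{f\ge1-\eps\}\subset Z(e_1,\omega_1)\cup Z(e_2,\omega_1)$. Take $R_i(\eps)=\emptyset$ if $e_i$ is on an axis, and $R_i(\eps)=Z(e_i,\omega_1)$ otherwise. Put $\omega=C\omega_1+\eps$ with $C$ large.
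\end{proof}

\section{Orbits that touch a given level}\label{sec:touch}

We say that $\Lambda$ is \emph{$\eps$-blocked at $T$} if for some $t\in[T,T+1]$ one has
$$
g_t\Lambda\in R_1(\eps)\cup R_2(\eps)\cup Z((1,0),\omega(\eps))
\quad\text{or}\quad
g_{-t}\Lambda\in R_1(\eps)\cup R_2(\eps)\cup Z((0,1),\omega(\eps)).
$$
The next lemma shows that few members of an oblique family are blocked.

\begin{lemma}\label{lem:count}
For every $D\ge1$ there are $T(D),K(D)\ge1$ with the following property. Let $\Lambda$ be a unimodular lattice, let $\beta\ge0$, and let $M_s\in\mathrm{SL}_2(\R)$ be given for $s$ in a set $A\subset\R$. Suppose that $g=M_{s'}M_s^{-1}$ always satisfies $\|g-\Id\|\le\rho/4$, and that
\begin{equation}\label{eq:oblique}
D^{-1}|s-s'|\le|g^\pm|\le D|s-s'|\qquad\text{whenever }|s-s'|>\beta .
\end{equation}
Let $T\ge T(D)$, and let $I$ be an interval of length at most $e^{-2T}$. Then the $s\in A\cap I$ for which $M_s\Lambda$ is $\eps$-blocked at $T$ can be covered by $K(D)$ intervals of length
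$$
\max\{\beta,\ K(D)\,\omega(\eps)\,e^{-2T}\}.
$$
\end{lemma}

\begin{proof}
Cut each of $I$ and $[T,T+1]$ into $N$ equal pieces, where $N$ is large in terms of $D$ and $\rho$. Let $s,s'$ lie in one piece, with $|s-s'|>\beta$, and let $t,t'$ lie in one piece. Suppose that $g_tM_s\Lambda$ and $g_{t'}M_{s'}\Lambda$ belong to the same forward thin set. These lattices differ by $g_{t'}gg_{-t}$, which is within $\rho$ of $\Id$ by \eqref{eq:conj} and the choice of $N$. Hence
$$
D^{-1}e^{2T}|s-s'|\le C_*\big(De^{-2T}|s-s'|+\omega(\eps)\big).
$$
If $e^{4T}\ge2C_*D^2$, this gives $|s-s'|\le2C_*D\,\omega(\eps)e^{-2T}$. Negative times are treated in the same way. There are six thin sets and $N^2$ pairs of pieces, so $K(D)=6N^2+2C_*D$ works.
\end{proof}

\begin{proposition}\label{prop:touch}
There are $B\in\N$ and $0<\kappa<1/2$, depending only on $F$, with the following property. For every $c<1$ close enough to $1$ there is $\mathbf d\in\N^\Z$ such that
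$$
\max_nh_n(\mathbf d)=c,
$$
and $d_n\le B$, $h_n(\mathbf d)\le1-\kappa$ for all but finitely many $n$.
\end{proposition}

\begin{proof}
By Subsection \ref{sub:cf}, it is enough to find a lattice $\Lambda$ without non-zero points on the axes such that
\begin{equation}\label{eq:goal}
\max_tf(g_t\Lambda)=c,\qquad f(g_t\Lambda)\le1-\kappa\ \text{ for large }|t|,
\end{equation}
and such that its sequence $\mathbf d$ satisfies $d_n\le B$ for large $|n|$.

\textbf{Step 0: rectangles.} Suppose that $B_F$ is a rectangle with sides parallel to the axes. After a shift of time, $F$ is the sup-norm, and we recall the classical argument \cite{Hall,DN}. Here $f(g_{t_n}\Lambda)=1/(1+u_nw_n)$, and between two consecutive times $t_n$ the function $f$ is at most the larger of its values at these times.

The set $C_4$ of numbers in $(0,1)$ with all partial quotients at most $4$ has thickness greater than $1$, and its convex hull has length greater than $1/2$; see \cite{As}. By the gap lemma, $\log(A+C_4)+\log(A'+C_4)$ is an interval when $A$ is large and $A'\in\{A,A+1\}$. Consecutive intervals of this kind overlap. So for $c$ near $1$ we can solve $1/(u_0w_0)=c/(1-c)$ with $d_0=A$, $d_1=A'$ and all other $d_n\le4$. We have $1/(u_nw_n)\le5(A+2)<A^2$ for $|n|=1$, and $1/(u_nw_n)\le25$ for $|n|\ge2$. This gives \eqref{eq:goal} with $B=4$ and $\kappa=1/26$. From now on we exclude this case.

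\textbf{Step 1: the base lattice.} We choose a critical lattice $\Lambda_0$ such that all critical lattices on its orbit are regular. If $B_F$ is not a parallelogram, any critical lattice will do. Otherwise we may assume that $e_1$ is not on an axis, and we take $\Lambda_0=\Z e_1+\Z(\vartheta e_1+e_2)$. For all but countably many $\vartheta$, this lattice has no non-zero point on the axes and its orbit misses $\Z e_1+\Z e_2$. For such $\vartheta$, Lemma \ref{lem:regular}(b), possibly with $e_1$ and $e_2$ exchanged, applies to every critical lattice on the orbit.

Let $Y$ be the matrix attached to $\Lambda_0$, and let $D_0$ be twice the largest of the numbers $|Y^\pm|$, $|Y^\pm|^{-1}$. By \eqref{eq:convex}, the times at which $g_t\Lambda_0$ is critical form a discrete set. Fix $T_0\ge T(D_0)$ such that $\pm T_0$ are not in this set. Let $\tau_1,\ldots,\tau_p$ be its elements in $[-T_0,T_0]$. Implied constants below may depend on these choices, but not on $c$.

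\textbf{Step 2: touching during $[-T_0,T_0]$.} Write $c=1-\eps$ and $\omega=\omega(\eps)$, and let
$$
J=[\omega^{2/3},2\omega^{2/3}],\qquad
\Phi(s,r)=\max_{|t|\le T_0}f(g_tn_r\exp(sY)\Lambda_0).
$$
For small $\eps$ we have $\Phi(s,0)\ge c$ on $J$. For a parallelogram this holds because $\exp(sY)\Lambda_0$ is critical. For other norms it follows from Lemmas \ref{lem:local}(iii) and \ref{lem:thin}(iii).

Let $s\in J$ and $0\le r\le\sqrt\eps$. If $\Phi(s,r)\ge c$, then the maximum is attained at a time within $o(1)$ of some $\tau_j$, as $\eps\to0$. Suppose that two values $r,r'$, with times $t,t'$, correspond to the same $s$ and $\tau_j$. Apply Lemma \ref{lem:local}(i) at $g_{\tau_j}\Lambda_0$. The matrix relating the two lattices is $g_{t'}n_{r'-r}g_{-t}$, whose upper right entry is zero. We get $|r-r'|=O(\eps)$. So the set of such $r$ has measure $O(\eps)$. By continuity there is $r(s)=O(\eps)$ with
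$$
\Phi(s,r(s))=c .
$$
Put $M_s=n_{r(s)}\exp(sY)$.

\textbf{Step 3: the family is oblique.} For $s,s'\in J$ and $g=M_{s'}M_s^{-1}$ we have $g=\Id+o(1)$ and
\begin{equation}\label{eq:crude}
g^-=(1+o(1))Y^-(s'-s),\qquad g^+=(1+o(1))Y^+(s'-s)+O(\eps).
\end{equation}
Thus \eqref{eq:oblique} holds on $J$ with $D=D_0$ and any $\beta\ge\omega^{3/4}$.

We also need an estimate at smaller scales. Choose a time $t(s)$ at which the maximum $\Phi(s,r(s))$ is attained. It is close to some $\tau_j$, so it is interior to $[-T_0,T_0]$. By \eqref{eq:convex}, the lattice $g_{t(s)}M_s\Lambda_0$ has at least two pairs of shortest vectors. They are images of two of the three pairs of shortest vectors of $g_{\tau_j}\Lambda_0$, and their norm is $\sqrt c$. Split $J$ into $3p$ classes according to $j$ and to these two pairs. For $s,s'$ in one class, Lemma \ref{lem:local}(ii) and \eqref{eq:conj} show that $|g^+|$ and $|g^-|$ are comparable. By the first formula in \eqref{eq:crude}, condition \eqref{eq:oblique} holds on each class with $\beta=0$ and a constant $D_1$ independent of $\eps$.

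\textbf{Step 4: moderate times.} Put $K_i=K(D_i)$. Fix an integer $m\geq1$, and then $0<\kappa<\min\{\eps_0,1/2\}$, such that
$$
\lfloor e^{2m}\rfloor>\max\{12K_0,\ 9pK_1m\},\qquad K_1\omega(\kappa)\le e^{-4m}.
$$
Now let $\eps<\kappa$ be small. Put $b_k=e^{-2(T_0+k)}$, and choose $k_0$ such that $\beta=b_{k_0}$ lies in $[\omega^{3/4},e^2\omega^{3/4}]$.

For $0\le k\le k_0-m$, cover $J$ by intervals of length $b_k$ and apply Lemma \ref{lem:count} with $D_0$ and $\beta$. The $s\in J$ for which $M_s\Lambda_0$ is $\eps$-blocked at one of the times $T_0+k$ are covered by at most
$$
K_0\sum_{k=0}^{k_0-m}\Big(\frac{|J|}{b_k}+1\Big)
\le K_0\Big(2e^{-2m}\frac{|J|}{\beta}+k_0\Big)
\le\Big(\frac16+o(1)\Big)\frac{|J|}\beta
$$
intervals of length $\beta$. Here we used that $k_0=O(\log(1/\omega))$, while $|J|/\beta$ is of order $\omega^{-1/12}$. Each of these intervals meets at most three of $\lfloor|J|/\beta\rfloor$ consecutive closed subintervals of $J$ of length $\beta$. Hence some closed interval $I_0\subset J$ of length $\beta$ contains no such $s$.

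\textbf{Step 5: large times.} For small $\eps$ we have $T_0+k_0-m\ge T(D_1)$. Suppose that a closed interval $I_j$ of length $b_{k_0+jm}$ has been chosen. For the $m$ indices
$$
k_0+(j-1)m<k\le k_0+jm
$$
we have $|I_j|\le b_k\le e^{2m}|I_j|$. Apply Lemma \ref{lem:count} to each class from Step 3, with $\beta=0$ and with $\kappa$ in place of $\eps$. The $s\in I_j$ for which $M_s\Lambda_0$ is $\kappa$-blocked at one of these times $T_0+k$ are covered by $3pK_1m$ intervals of length $e^{-2m}|I_j|$. By the choice of $m$, some closed subinterval $I_{j+1}\subset I_j$ of length $e^{-2m}|I_j|$ misses them all.

Let $s$ be the common point of the $I_j$, and put $\Lambda=M_s\Lambda_0$. This lattice is not $\kappa$-blocked at $T_0+k$ for $k>k_0-m$, and it is not $\eps$-blocked at $T_0+k$ for any $k\ge0$.

\textbf{Step 6: conclusion.} Suppose that $(x,y)\in\Lambda$ is primitive and $|xy|\le\omega$. If $|x|\ge e^{T_0}$, then $g_{\log|x|}\Lambda\in Z((1,0),\omega)$, which is impossible. Similarly $|y|\ge e^{T_0}$ is impossible. So $(x,y)=M_sv$, where $v$ lies in a finite subset of $\Lambda_0\setminus\{0\}$ that does not depend on $\eps$. If $v$ is off the axes, then $|xy|$ is bounded away from zero. If $v$ is on an axis, then $|xy|$ is of order $s\ge\omega^{2/3}$, because $Y^+Y^-\ne0$. Both cases contradict $|xy|\le\omega$ for small $\eps$.

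Thus $\Lambda$ has no such vector, and in particular no non-zero point on the axes. Lemma \ref{lem:thin}(ii) gives $f(g_t\Lambda)<c$ for $|t|\ge T_0$. By Step 2, $\max_tf(g_t\Lambda)=c$.

In the same way, primitive vectors of $\Lambda$ with $|xy|\le\omega(\kappa)$ have bounded coordinates, so there are finitely many of them. Hence $d_n<\mu_n<1/\omega(\kappa)$ for large $|n|$. Under $g_t$ each of these finitely many vectors tends to infinity as $|t|\to\infty$. So Lemma \ref{lem:thin}(ii) also gives $f(g_t\Lambda)<1-\kappa$ for large $|t|$. This proves \eqref{eq:goal}, with $B=\lceil1/\omega(\kappa)\rceil$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

For $B\in\N$ and $0<\kappa<1/2$ put
\begin{align*}
\mathcal K(B,\kappa)&=\{\mathbf a\in\{1,\ldots,B\}^\Z:\ h_n(\mathbf a)\le1-\kappa\text{ for all }n\},\\
E(B,\kappa)&=\{\alpha=[0;a_1,a_2,\ldots]:\ a_n\le B\text{ for all }n,\ \ \delta_F(\alpha)\le1-\kappa\}.
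\end{align*}
The set $\mathcal K(B,\kappa)$ is compact in the product topology. The set $\{\delta_F<1\}$ is winning by \cite[Theorem 1.3]{KR}, and the set of badly approximable numbers is winning by \cite{Sc}. So their intersection has full dimension in $(0,1)$, and
\begin{equation}\label{eq:fulldim}
\sup_{B,\kappa}\dim_HE(B,\kappa)=1 .
\end{equation}

\begin{lemma}\label{lem:join}
Given $B$ and $\kappa$, there are $B'\in\N$ and $0<\kappa'\le\kappa$ with the following property. For any $\mathbf a,\mathbf b\in\mathcal K(B,\kappa)$ there is $k\le B'$ such that the sequence
$$
(\ldots,a_{-2},a_{-1},k,b_1,b_2,\ldots),
$$
with $k$ in position $0$, has $h_n\le1-\kappa'$ for all $n$.
\end{lemma}

\begin{proof}
We first claim that, for a fixed parity and a fixed irrational $u$, only finitely many irrational $w$ give $h_n=1$ when $(u_n,w_n)=(u,w)$. Such a pair gives a critical lattice $g_t\Sigma_n$ with $|t|\le T_*$. This lattice has no non-zero point on the axes, so it lies in $R_1(0)\cup R_2(0)$. If there were infinitely many $w$, two of these lattices would lie in the same $R_i(0)$ and have arbitrarily close parameters $(w,t)$ and $(w',t')$, with $w\ne w'$. By \eqref{eq:basis}, the matrix $g$ relating their bases is close to $\Id$ and has $g^-=0$, $g^+\ne0$. This contradicts $0$-thinness. The same claim holds with $u$ and $w$ exchanged.

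Take $m$ from \eqref{eq:window} for $\eta=\kappa/2$. For any $k$, the joined sequence has $h_n\le1-\kappa/2$ when $|n|>m$. For $n<0$, the number $u_n$ does not depend on $k$, while $w_n$ is an injective function of $k$. For $n\ge0$ the roles are reversed. By the claim, some $k$ gives $h_n<1$ for all $|n|\le m$. For fixed $k$, the maximum of these $2m+1$ values depends continuously on $(\mathbf a,\mathbf b)$. The lemma follows by compactness.
\end{proof}

\begin{proposition}\label{prop:insert}
Given $B$ and $\kappa$, there is $c_0<1$ such that for each $c\in[c_0,1)$ there is $B''$ with the following property. For every $\alpha=[0;a_1,a_2,\ldots]\in E(B,\kappa)$ one can insert, for each $j\ge2$, a word of length $4j+2$ with digits at most $B''$ immediately before $a_{2^j}$, so that the resulting number $\alpha'$ has $\delta_F(\alpha')=c$.
\end{proposition}

\begin{proof}
Increasing $B$ and decreasing $\kappa$ only enlarges $E(B,\kappa)$. So we may assume that Proposition \ref{prop:touch} holds with these constants, and that $\mathcal K=\mathcal K(B,\kappa)$ is non-empty. Let $c\ge1-\kappa'$ be so close to $1$ that the proposition gives a sequence $\mathbf d$.

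Consider the digits of $\alpha$ centred at $2^j$ and at $2^j-2$, and the digits of $\mathbf d$ centred at $-2j$ and at $2j$. By \eqref{eq:perron} and \eqref{eq:window}, all limit points of these four shifted sequences, as $j\to\infty$, lie in $\mathcal K$. So for large $j$ they agree with elements of $\mathcal K$ on $[-m_j,m_j]$, where $m_j\to\infty$ and $m_j\le j$.

Use Lemma \ref{lem:join} to choose a digit $k_j$ joining the approximation to $\alpha$ at $2^j$ (on the left) to the approximation to $\mathbf d$ at $-2j$. In the same way choose $k_j'$ joining the approximation to $\mathbf d$ at $2j$ to the approximation to $\alpha$ at $2^j-2$. For the finitely many small $j$ take $k_j=k_j'=1$. Immediately before $a_{2^j}$ insert the word
$$
(k_j,\ d_{-2j+1},\ldots,d_{2j-1},\ k_j',\ a_{2^j-1}).
$$
It has length $4j+2$. Every digit taken from $\alpha$ or $\mathbf d$ keeps the parity of its position, and $k_j,k_j'$ occupy even positions.

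Around each position $n$ of $\alpha'$ there is a window, with radius tending to infinity with $n$, that also occurs with the same parity in one of three places: far out in $\alpha$, in $\mathbf d$, or in a joined sequence from Lemma \ref{lem:join}. By \eqref{eq:window},
$$
\limsup_{n\to\infty}h_n(\alpha')\le\max\{1-\kappa,\ c,\ 1-\kappa'\}=c .
$$
The position at which $h_n(\mathbf d)=c$ appears in all late inserted words, with growing windows. So the upper limit equals $c$, and \eqref{eq:perron} gives $\delta_F(\alpha')=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fulldim}, some set $E(B,\kappa)$ is non-empty. Proposition \ref{prop:insert} gives $[c_0,1)\subset\D_F$. Finally, $\delta_F(\alpha)=1$ for almost all $\alpha$ by \cite{KR}.
\end{proof}

\begin{remark}\label{rem:nonuniform}
There is no interval $[c,1]$ with $c<1$ common to all the spectra. Take $F(x,y)=\max\{|y|,|x-ky|\}$, so that $\Delta_F=1$, and fix $\eta>0$. The lattices \eqref{eq:basis} lie in a compact set. So, if $k$ is large, each of them has a primitive vector with $(1-\eta)k\le xy\le k$ and with $x,y$ of order $\sqrt k$. Some $g_t$, with $|t|$ bounded in terms of $k$, takes this vector to $r(k,1)$, where $1-\eta\le r^2\le1$. Every lattice vector not parallel to it then has $|x-ky|\ge1$. Hence $\D_F\subset[1-\eta,1]$.
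\end{remark}

\section{Hausdorff dimension of level sets}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Fix $B,\kappa$ and let $c\in[c_0,1)$. Let $E'\subset\Theta_c$ be the set of numbers $\alpha'$ given by Proposition \ref{prop:insert}. Their digits are uniformly bounded. The positions of the inserted digits do not depend on $\alpha$, so deleting them defines a surjection $\pi:E'\to E(B,\kappa)$.

Suppose that $\alpha',\alpha''\in E'$ have exactly $n$ initial digits in common, with continuant $q_n$. As the digits are bounded, $|\alpha'-\alpha''|\ge C^{-1}q_n^{-2}$. Only $O(\log^2n)$ of the first $n$ digits are deleted, and deleting a bounded digit changes a continuant by a bounded factor. Hence
$$
|\pi(\alpha')-\pi(\alpha'')|\le q_n^{-2}e^{O(\log^2n)} .
$$
Since $q_n\ge2^{(n-1)/2}$, the map $\pi$ is H\"older with every exponent less than $1$. Therefore $\dim_HE'\ge\dim_HE(B,\kappa)$ for all $c\in[c_0,1)$. The theorem now follows from \eqref{eq:fulldim}.
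\end{proof}

\section{The minimum of the spectrum}\label{sec:min}

In this section $F$ is fully symmetric, with $F(1,0)=1$. Then $F(x,y)$ is non-decreasing in $|x|$ and $|y|$, and $F(x,y)\ge\max\{|x|,|y|\}$. Put
$$
\nu_a=\sqrt{a^2+4}=a+2\theta_a,\qquad P^{(a)}=\frac{(1,\theta_a)}{\sqrt{1+\theta_a^2}} .
$$
The point $P^{(a)}$ lies on the unit circle, the product of its coordinates is $1/\nu_a$, and $F(P^{(a)})^2=\gamma_a$.

Call a pair $(u,w)\in[0,1]^2$ \emph{$\gamma$-linked} if there are $x,y>0$ with
$$
xy(1+uw)=1,\qquad F(ux,y)^2\le\gamma,\qquad F(x,wy)^2\le\gamma .
$$
Here $x,y\le\sqrt\gamma$. So the condition is closed in $(u,w,\gamma)$, and it implies $uw\ge1/\gamma-1$. It is also symmetric in $u$ and $w$.

\begin{lemma}\label{lem:linked}
Let $\alpha\in(0,1)$ be irrational.
\begin{enumerate}
\item[\rm(i)] If $(u_n,w_n)$ is $\gamma$-linked for all large $n$, then $d_F(\alpha)^2\le\gamma$.
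\item[\rm(ii)] If $d_F(\alpha)^2<\gamma<1$, then $(u_n,w_n)$ is $\gamma$-linked for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_n=\{t:F(g_tz_n)^2\le\gamma\}$. By \eqref{eq:convex}, these are compact intervals, possibly empty, and they move off to infinity with $n$. The pair $(u_n,w_n)$ is $\gamma$-linked if and only if $I_n\cap I_{n+1}\ne\emptyset$. This proves (i).

Since $F$ is monotone, for large $t$ one of the $g_tz_n$ is a shortest vector. So in (ii) the $I_n$ cover a half-line. Put $r_n=|q_n\alpha-p_n|$. As $\gamma<1$, we have $I_n\subset(\log q_{n-1},-\log r_{n-1})$. Also
$$
q_{n+1}r_{n-1}>q_nr_{n-1}+q_{n-1}r_n=1,
$$
so $I_i\cap I_j=\emptyset$ for $j\ge i+2$. For large $n$, the closed sets $\bigcup_{i\le n}I_i$ and $\bigcup_{j>n}I_j$ both meet the half-line and together cover it. Hence they intersect, and so $I_n\cap I_{n+1}\ne\emptyset$.
\end{proof}

The next statement does not involve the norm. Its proof is an elementary check, which we give in Appendix \ref{app}.

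\begin{lemma}\label{lem:comb}
Let $\mathbf a\in\N^\Z$ be bounded and non-constant. Possibly after reversing $\mathbf a$, there is $n$ such that $a=a_n$ and $b=a_{n+1}$ satisfy
$$
\mu_n\le\nu_a<\sqrt{\mu_n\mu_{n+1}}<\nu_b\le\mu_{n+1}.
$$
\end{lemma}

\begin{lemma}\label{lem:metallic}
Suppose that $\mathbf a\in\N^\Z$ is bounded and that all its pairs $(u_n,w_n)$ are $\gamma$-linked. If $\mathbf a$ is the constant sequence $a$, then $\gamma_a\le\gamma$. If $\mathbf a$ is not constant, then $\gamma_*<\gamma$.
\end{lemma}

\begin{proof}
Let $K=\{F^2\le\gamma\}$ and $(u,w)=(u_n,w_n)$. In the non-constant case we take $n$ from Lemma \ref{lem:comb}. By symmetry, $K$ contains $(y,ux)$ and $(x,wy)$ for some $x,y$ with $xy(1+uw)=1$. By the inequality of arithmetic and geometric means, $K$ also contains
$$
P_\tau=\big(y^{1-\tau}x^\tau,\ (ux)^{1-\tau}(wy)^\tau\big),\qquad0\le\tau\le1 .
$$
The product of the coordinates of $P_\tau$ is $\mu_n^{\tau-1}\mu_{n+1}^{-\tau}$. The point $P_{1/2}=\sqrt{xy}\,(1,\sqrt{uw})$ lies on the unit circle. In the constant case $P_{1/2}=P^{(a)}$, and we are done.

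In the non-constant case $P_0\ne P_1$, so the squared Euclidean norm of $P_\tau$ is strictly convex in $\tau$. It therefore exceeds $1$ on all of $[0,1/2)$ or on all of $(1/2,1]$. By Lemma \ref{lem:comb}, for some $k\in\{a,b\}$ there is a point $(X_1,X_2)\in K$ with
$$
X_1\ge X_2>0,\qquad X_1X_2=1/\nu_k,\qquad X_1^2+X_2^2>1 .
$$
The numbers $X_1+X_2$ and $X_1-X_2$ are then strictly larger than the sum and the difference of the coordinates of $P^{(k)}$. So $P^{(k)}$ is interior to the polygon
$$
\{\max(|x|,|y|)\le X_1,\ \ |x|+|y|\le X_1+X_2\}.
$$
This polygon is spanned by the symmetric images of $(X_1,X_2)$, so it lies in $K$. Hence $\gamma_k<\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Apply Lemma \ref{lem:linked}(i) with $x=y$. It gives $d_F(\alpha)^2\le\gamma_a$ if $a_n=a$ for large $n$, and $d_F(\alpha)^2\le1$ if $a_n\to\infty$.

Conversely, let $\gamma=d_F(\alpha)^2<1$. By Lemma \ref{lem:linked}(ii), the digits of $\alpha$ are eventually bounded in terms of $\gamma$, and every two-sided limit of their shifts has all its pairs $\gamma$-linked. Lemma \ref{lem:metallic} gives $\gamma\ge\gamma_*$, and $\gamma=\gamma_a$ if the digits are eventually equal to $a$. If $\gamma_*<1$, the infimum defining $\gamma_*$ is attained, because $\gamma_a\to1$. This proves the formula for the minimum and the statement about $\gamma_*=1$.

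Now let $\gamma_*<1$. Suppose that there are numbers $\alpha_j$, not necessarily distinct, with $d_F(\alpha_j)^2\to\gamma_*$ and with digits that are not eventually constant. Each $\alpha_j$ has a two-sided limit sequence with $a_0\ne a_1$, and for large $j$ these sequences are uniformly bounded. A limit point of them is non-constant and has all its pairs $\gamma_*$-linked. This contradicts Lemma \ref{lem:metallic}. So if $d_F(\alpha)^2$ is close enough to $\gamma_*$, the digits of $\alpha$ are eventually equal to some $a$, and $d_F(\alpha)^2=\gamma_a$. Since the $\gamma_a$ accumulate only at $1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
(a) The condition $\gamma_*<1$ is open for the topology of uniform convergence on bounded sets. It is also dense. Indeed, for $0<\eta<1$ the norm $\max\{|x|,|y|,(1-\eta)F(x,y)\}$ has $\gamma_a=1/(1+\theta_a^2)$ for large $a$. Under this condition $\D_F$ contains both $1$ and an isolated point less than $1$.

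(b) Let $\mathcal P$ be the closed subset of the unit circle formed by $(1,0)$, all the $P^{(a)}$, and their images under the symmetries of the square. Put
$$
F(z)=\max_{P\in\mathcal P}\langle z,P\rangle .
$$
This norm is fully symmetric and has $\gamma_*=1$, so $\min\D_F=\Delta_F$. Its ball contains the unit disc, so $\Delta_F\ge\sqrt3/2$. The points of the circle outside $\mathcal P$ are interior to $B_F$. If equality held, a lattice realizing $\Delta_F$ would be hexagonal, with six points in $\mathcal P$. But every point of $\mathcal P$ has a polar angle $\varphi$ with $\tan2\varphi\in\Q$, because $2\theta_a/(1-\theta_a^2)=2/a$. As $\tan(2\pi/3)$ is irrational, no two such angles differ by $\pi/3$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:comb}}\label{app}

Call an index $n$ \emph{light} if $\mu_n\le\nu_{a_n}$, that is, if $u_{n-1}+w_n\le2\theta_{a_n}$. Call it an \emph{ascent} if it is light and $a_n<a_{n+1}$.

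\textbf{A first ascent.} Let $a$ be the smallest digit, and let $b>a$ be the largest digit adjacent to an occurrence of $a$. After reversal, we may assume that $a_n=a$ and $a_{n+1}=b$. We show that $n$ is light.

If $a_{n-1}>a$, then $u_{n-1}+w_n<2/(a+1)<2\theta_a$. If $a_{n-1}=a$, then $a_{n-2}\le b$, and so
$$
u_{n-1}+w_n<\Big(a+\frac1{b+1}\Big)^{-1}+\frac1b .
$$
We bound the right side in three cases.
\begin{itemize}
\item For $a\ge3$ it is less than $\frac1a+\frac1{a+1}\le\frac{2a}{a^2+1}<2\theta_a$.
\item For $a=2$ it is at most $7/9<2\theta_2$.
\item For $a=1$ and $b\ge3$ it is at most $17/15<2\theta_1$.
\end{itemize}
In the remaining case $(a,b)=(1,2)$, every neighbour of a digit $1$ is at most $2$. Hence $u_i<3/4$ for all $i$. So $u_{n-2}>4/11$ and $u_{n-1}<11/15$, which gives $u_{n-1}+w_n<37/30<2\theta_1$.

\textbf{Moving to the right.} Let $n$ be any ascent, and write $b=a_{n+1}$. From $1/u_n+w_n=\mu_n\le\nu_{b-1}$ and $w_n>1/(b+1)$ we get
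\begin{equation}\label{eq:H}
\frac1{u_n}<H:=\nu_{b-1}-\frac1{b+1}.
\end{equation}
Suppose that $a_{n+2}\le b$. Then
$$
u_n+w_{n+1}>\frac1H+\frac1{b+1}.
$$
For $b=2$ the right side exceeds $0.85>2\theta_2$. For $b\ge3$ we have
$$
\nu_b+\nu_{b-1}<2b-1+\frac2b+\frac2{b-1}\le\frac{(2b-1)(b+1)}b .
$$
Since $\nu_b^2-\nu_{b-1}^2=2b-1$, this gives $\nu_b-\nu_{b-1}>b/(b+1)$, that is, $H+1<\nu_b$. Therefore
$$
\frac1H+\frac1{b+1}\ge\frac4{H+b+1}>\frac4{\nu_b+b}=2\theta_b .
$$
In both cases $n+1$ is not light.

So if $n+1$ is light, it is again an ascent. The digits are bounded. Starting from the first ascent, we thus reach an ascent $n$ such that $n+1$ is not light. With $a=a_n<b=a_{n+1}$, we have $\mu_n\le\nu_a$ and $\mu_{n+1}>\nu_b$.

\textbf{The middle inequalities.} Put $N=1/(u_nw_n)>1$. Then
$$
\mu_n\mu_{n+1}=N+2+\frac1N,\qquad \nu_k^2=\theta_k^{-2}+2+\theta_k^2 .
$$
It remains to show that $\theta_a^{-2}<N<\theta_b^{-2}$. We use the identity $\theta_k^{-2}=k^2+2-\theta_k^2$.

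By \eqref{eq:H}, $N<(b+1)\nu_{b-1}-1$. For $b=2$ this is less than $5.71<\theta_2^{-2}$. For $b=3$ it is less than $10.32<\theta_3^{-2}$. For $b\ge4$ it is less than $b^2+4/(b-1)<\theta_b^{-2}$.

For the lower bound, $N>ab\ge a^2+2>\theta_a^{-2}$ unless $(a,b)=(1,2)$. In that case $n$ is the first ascent, so $a_{n-1}\le2$ and $u_{n-1}>1/3$. Then $N>8/3>\theta_1^{-2}$. \qed

\begin{thebibliography}{99}

\bibitem{AW} A.~Agin and B.~Weiss, \emph{The Dirichlet spectrum}, arXiv:2412.05858.

\bibitem{AD} N.~Andersen and W.~Duke, \emph{On a theorem of Davenport and Schmidt}, Acta Arith. 198 (2021), 37--75.

\bibitem{As} S.~Astels, \emph{Cantor sets and numbers with restricted partial quotients}, Trans. Amer. Math. Soc. 352 (2000), 133--170.

\bibitem{Ca} J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{DN} B.~Divi\v s and B.~Nov\'ak, \emph{A remark on the theory of Diophantine approximations}, Comment. Math. Univ. Carolinae 12 (1971), 127--141.

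\bibitem{Hall} M.~Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. 48 (1947), 966--993.

\bibitem{Iv} V.~A.~Ivanov, \emph{Origin of the ray in the Dirichlet spectrum of a problem in the theory of Diophantine approximations}, J. Soviet Math. 19 (1982), 1169--1183.

\bibitem{KR} D.~Kleinbock and A.~Rao, \emph{A zero-one law for uniform Diophantine approximation in Euclidean norm}, Int. Math. Res. Not. (2022), no.~8, 5617--5657.

\bibitem{La} M.~Lavrov, \emph{Gaps, isolated points, and the origin of the ray in the one-dimensional Dirichlet spectrum}, arXiv:2610.03787.

\bibitem{Mo} N.~Moshchevitin, \emph{On Minkowski diagonal continued fraction}, in: Analytic and Probabilistic Methods in Number Theory, TEV, Vilnius, 2012.

\bibitem{MS} N.~Moshchevitin and N.~Shulga, \emph{Dirichlet improvability in $L_p$-norms}, arXiv:2408.06200.

\bibitem{Sc} W.~M.~Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

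\bibitem{Sh} N.~Shulga, \emph{The Dirichlet spectrum with respect to $L_1$ norm is $[\frac12,1]$}, arXiv:2606.08865.

\bibitem{Sz} G.~Szekeres, \emph{On a problem of the lattice-plane}, J. London Math. Soc. 12 (1937), 88--93.

\bibitem{Zh} R.~Zhang, \emph{On general 2-dimensional lattice spectra: closedness, Hall's ray, and examples}, arXiv:2407.08753.

\end{thebibliography}

\end{document}
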